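\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}

\title{An Asymmetric Polynomial Freiman--Ruzsa Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite sets in a commutative group of bounded exponent, with $|B|\le|A|$ and $|A+B|\le\alpha|A|$. We show that a proportion $\alpha^{-C}$ of $B$ lies in one coset of a subgroup of cardinality at most $|A|(|A|/|B|)^{\varepsilon}$, where $C$ does not depend on $|A|/|B|$. We also determine, up to a constant in the exponent, how many cosets are needed to cover $B$. There are analogues for additive energy and for subsets of $\mathbb Z^n$.
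\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite non-empty sets in a commutative group. Write $A+B$ for the set of sums $a+b$ and $hB$ for the sum of $h$ copies of $B$. Suppose that $|A+B|\le\alpha|A|$. Pl\"unnecke's inequality \cite{Pl,Ru} gives
\begin{equation}\label{plun}
|hB|\le\alpha^h|A|\qquad\text{for all }h,
\end{equation}
and Ruzsa \cite{Ru} and Petridis \cite{Pe} obtained bounds on $|A+hB|$ of the right order in $\alpha$ and $|A|$. The examples in \cite{Pe} assemble $B$ from subgroups that are no larger than $A$. We study the inverse question: does the hypothesis force a large part of $B$ into a coset of such a subgroup?

For sets of comparable cardinality in a group of exponent $r$ (that is, $rx=0$ for all $x$) this is Marton's polynomial Freiman--Ruzsa conjecture. Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} proved it: $B$ is covered by $(2\alpha)^{O_r(1)}$ cosets of a subgroup of cardinality at most $|A|$.

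Much less is known when $B$ is far smaller than $A$, although \eqref{plun} is unaffected. The asymmetric Balog--Szemer\'edi--Gowers theorem (Theorem 2.35 in \cite{TV}; see also \cite{Sh}), combined with \cite{GGMT2}, finds a coset containing a proportion $(2\alpha)^{-C(\varepsilon)}(|A|/|B|)^{-\varepsilon}$ of $B$. Here $C(\varepsilon)$ is exponential in $1/\varepsilon$, and for fixed $\alpha$ the proportion tends to zero as $|A|/|B|$ grows. Results of Sanders \cite{Sa} and of Shkredov and Yekhanin \cite{SY} avoid this loss, but give a subgroup of cardinality $|A|^{O_r(\alpha)}$. Bloom's work on higher energies \cite{Bl} allows one to trade the proportion against the dimension, which still carries a power of $\alpha$.

Marton's conjecture does not extend word for word. The first example below shows that the number of cosets needed to cover $B$ cannot be bounded in terms of $\alpha$. The second shows the same for the dimension of a large subset in $\mathbb Z^n$.

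\begin{example}\label{ex1}
Let $s\ge1$, and let $n\ge100s$ be divisible by $4$. There are $A,B\subseteq\mathbb F_2^n$ with $|B|\le|A|$ and $|A+B|\le4^s|A|$ that have the following property. If $V$ is a subspace with $|V|\le|A|^{1.1}$, then $B$ meets at least $(n/10s)^s$ cosets of $V$, and no coset contains more than $2(0.9)^s|B|$ elements of $B$.
\end{example}

\begin{example}\label{ex2}
For every $n$ there are $A,B\subseteq\mathbb Z^n$ with $|B|=n\le|A|\le4^n$ and $|A+B|\le2|A|$ such that $B$ is affinely independent.
\end{example}

Our main result gives polynomial bounds, however unequal the two sets are.

\begin{theorem}\label{main}
For every $r\ge2$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $\alpha\ge2$, and let $A,B$ be finite non-empty sets in a commutative group of exponent $r$ with $|B|\le|A|$ and $|A+B|\le\alpha|A|$. Then there is a subgroup $V$ with
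\[
|V|\le|A|\,(|A|/|B|)^{\varepsilon}
\]
such that
\begin{enumerate}
\item[(i)] some coset of $V$ contains at least $\alpha^{-C}|B|$ elements of $B$;
\item[(ii)] $B$ is covered by at most $\Bigl(2+\dfrac{\log(|A|/|B|)}{\log\alpha}\Bigr)^{C\log\alpha}$ cosets of $V$.
\end{enumerate}
\end{theorem}

When $|A|=|B|$ this is the theorem of \cite{GGMT2}, which we use in the proof. By Example~\ref{ex1}, both (i) and (ii) are best possible up to the value of $C$ when $\varepsilon\le1/10$. In torsion-free groups the dimension takes the place of the cardinality.

\begin{theorem}\label{lattice}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $\alpha\ge2$, and let $A,B\subseteq\mathbb Z^n$ be finite and non-empty with $|B|\le|A|$ and $|A+B|\le\alpha|A|$. Then (i) and (ii) hold for a subspace $V$ of $\mathbb Q^n$ with
\[
\dim V\le\varepsilon\log(|A|/|B|)+C\log\alpha .
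\]
\end{theorem}

For (i) a statistical hypothesis is enough. The resulting theorem is of asymmetric Balog--Szemer\'edi--Gowers type, and the proportion it gives does not depend on $|A|/|B|$.

\begin{theorem}\label{energy}
Conclusion (i) of Theorems \ref{main} and \ref{lattice} remains true if $|A+B|\le\alpha|A|$ is replaced by the weaker assumption that $a+b=a'+b'$ has at least $|A||B|^2/\alpha$ solutions with $a,a'\in A$ and $b,b'\in B$.
\end{theorem}

All three theorems come from an inverse theorem for higher sumsets whose constant is uniform in the number of summands. We write $\mu^{*h}$ for the $h$-fold convolution of $\mu$.

\begin{theorem}\label{higher}
For every $r\ge2$ there is a constant $C$ such that the following hold in every commutative group of exponent $r$.
\begin{enumerate}
\item[(i)] Let $\mu$ be a finitely supported probability measure, let $h\ge1$ and let $\rho=\max_x\mu^{*h}(x)$. There is a coset $V+x$ of a finite subgroup with
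\[
\frac{\mu(V+x)^h}{|V|}\ge\rho^{\,C}.
\]
\item[(ii)] Let $B$ be a finite non-empty set and let $h\ge2$. There is a subgroup $V$ with $|V|\le|hB|^C$ such that $B$ meets at most $|hB|^{C(\log h)/h}$ cosets of $V$.
\end{enumerate}
In a vector space over $\mathbb Q$ both statements hold with an absolute constant, with $V$ a subspace and with $e^{\dim V}$ in place of $|V|$.
\end{theorem}

Every coset of a finite subgroup satisfies $\mu(V+x)^h/|V|\le\rho$. So in bounded exponent (i) determines $\log\rho$ up to a constant factor. For fixed $h$ the theorem is trivial, and all its content lies in the uniformity.

The closest earlier work in method is that of Cohen and Zakharov \cite{CZ} on sets in $\mathbb F_2^n$ with $|A+A|\le|A|^{2-\eta}$. In $\mathbb F_2^n$ our Proposition~\ref{indep} is a variant of their entropic theorem. We prove it in the generality we need.

Section~\ref{s:tools} collects the results we quote, and Section~\ref{s:dyadic} explains the strategy. Sections \ref{s:indep} and \ref{s:tied} prove Theorem~\ref{higher}(i). The remaining statements are deduced in Section~\ref{s:inverse}, and the examples are constructed in Section~\ref{s:examples}. Section~\ref{s:further} discusses what is left open.

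\section{Marton's Conjecture and Entropy}\label{s:tools}

From now on $G$ is either
\begin{center}
(a) a commutative group of exponent $r$, \qquad or \qquad (b) a vector space over $\mathbb Q$.
\end{center}
An \emph{admissible} subgroup is a finite subgroup in case (a) and a finite-dimensional subspace in case (b). Its \emph{size} $\|V\|$ is $\log|V|$ or $\dim V$ respectively. We put $\theta=1$ in case (a) and $\theta=0$ in case (b).

The quotient $G/V$ is of the same kind as $G$. We have $\|V+V'\|\le\|V\|+\|V'\|$, and $\|V'\|=\|V\|+\|V'/V\|$ if $V\subseteq V'$. We write $X/V$ for the image in $G/V$ of a set, a measure or a random variable $X$. All constants may depend on $r$.

Random variables take finitely many values. We write $H$ for entropy, $I$ for mutual information and $D(\nu\|\mu)$ for Kullback--Leibler divergence. When a subgroup $V_w$ depends on a random variable $w$, the quantity $H(X/V_w\mid w)$ is the average of the corresponding entropies over the values of $w$.

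We need three elementary facts. First, define the entropy \emph{captured} by $V$ as
\[
c_V(Z\mid w)=H(Z\mid w)-H(Z/V\mid w)=H(Z\mid Z/V,w).
\]
Conditioning does not increase entropy. Hence for any $w$, and any $Z'$ independent of $Z$,
\begin{equation}\label{capture}
c_V(Z\mid w)\le c_V(Z)\le c_V(Z+Z').
\end{equation}

Second, the \emph{total correlation} of a tuple $Y=(Y_1,\dots,Y_j)$ is $\TC(Y)=\sum_iH(Y_i)-H(Y)$. This is the divergence of its law from the product of its marginals. It is therefore non-negative, and it does not increase when a map is applied to each coordinate. If the tuple is cut in two, $\TC(Y)$ is the sum of the total correlations of the parts and their mutual information. Also
\begin{equation}\label{tc}
\TC(Y\mid w)=\TC(Y)+I(Y;w)-\sum_iI(Y_i;w).
\end{equation}

Third, $H(\nu)+D(\nu\|\mu)$ is the $\nu$-average of $\log(1/\mu)$, so
\begin{equation}\label{atom}
\max_x\mu(x)\ge\exp\bigl(-H(\nu)-D(\nu\|\mu)\bigr).
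\end{equation}

The Ruzsa distance is $d(X;Y)=H(X'-Y')-\frac12H(X')-\frac12H(Y')$, where $X',Y'$ are independent copies of $X,Y$. Our main input is the following.

\begin{theorem}[Gowers, Green, Manners and Tao]\label{pfr}
There is a constant $C_0\ge1$ such that the following hold.
\begin{enumerate}
\item[(i)] If $|S+S|\le K|S|$, then $S$ is covered by at most $(2K)^{C_0}$ cosets of an admissible $V$ with $\|V\|\le\theta\log|S|+C_0\log2K$.
\item[(ii)] If $d(X;Y)=d$, there is an admissible $V$ with $H(X/V)\le C_0d$ and $\|V\|\le\theta H(X)+C_0d$.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction from the published statements]
Write $U_S$ for a uniform element of $S$. In case (a), part (i) is Theorem 1.1 of \cite{GGMT2}. Theorem 1.3 there gives a subgroup $V$ with $d(X;U_V)=O(d)$. Both $H(X/V)$ and $|\log|V|-H(X)|$ are at most $2d(X;U_V)$, which gives (ii).

In case (b), Theorem 1.3 of \cite{GGMT1} gives $S'\subseteq S$ of affine dimension $O(\log K)$ with $|S'|\ge K^{-O(1)}|S|$. By Ruzsa's covering lemma, $K^{O(1)}$ translates of $S'-S'$ cover $S$. This gives (i).

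For (ii), suppose first that $d$ is below a suitable absolute constant. Proposition 1.3 of \cite{GMT} gives a finite subgroup $V$ with $d(X;U_V)\le12d$. Here $V$ must be trivial, so $H(X)\le24d$. For larger $d$, Proposition 1.2 of \cite{GMT} gives a set $S$ with $d(X;U_S)\le6d+\log2$ and $|S-S|\le4e^{12d}|S|$. Then $|S+S|\le e^{O(d)}|S|$ by \eqref{plun}, and we take $V$ from (i). With $U_S$ independent of $X$, \eqref{capture} gives
\[
H(X/V)\le H((X-U_S)/V)\le H(U_S/V)+H(X-U_S)-H(U_S)=O(d).\qedhere
\]
\end{proof}

We also quote the entropic Balog--Szemer\'edi--Gowers lemma (Lemma A.2 in \cite{GGMT1}). For any pair $(Z,Z')$ with sum $S$,
\begin{equation}\label{bsg}
\E_z\,d\bigl((Z\mid S=z);(Z'\mid S=z)\bigr)\le3I(Z;Z')+2H(S)-H(Z)-H(Z').
\end{equation}

\section{The Dyadic Argument}\label{s:dyadic}

This section is motivation only. By \eqref{plun}, the ratios $|2^{i+1}B|/|2^iB|$ with $0\le i<k$ have product at most $\alpha^{2^k}|A|/|B|$. So some sumset $hB$ has small doubling, and Theorem~\ref{pfr} covers it by a number $N$ of cosets that is a small power of this product. Then $N$ cosets also cover $B$. This is the argument behind the known bounds.

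The last step is wasteful. If $h$ copies of $B$ together occupy only $N$ cosets, then one copy should be concentrated on about $N^{1/h}$ of them. Theorem~\ref{higher} says that this is true, up to a constant in the exponent, once the subgroup is enlarged by a factor $N^{O(1)}$.

To prove it we condition independent samples from $\mu$ to have a fixed sum. The resulting family has total correlation at most $\log(1/\rho)$. Our aim is to halve the total correlation while keeping the sum fixed modulo a subgroup. The size of the subgroup, and the change in the marginals, must be proportional to the total correlation. The costs of repeating this step then form a geometric series.

For one step we cut the family into a bounded number of blocks and reveal them in turn. After a while the next two blocks are nearly independent. Section~\ref{s:indep} provides a subgroup modulo which the entropy of the block sums grows almost linearly. Linear growth means that fixing the sum of a block alters the law of each of its terms but creates little dependence between them. Independent copies of that block form the new family.

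\section{Sums of Independent Copies}\label{s:indep}

\begin{proposition}\label{indep}
For every positive integer $R$ there is a constant $C(R)$ with the following property. If $X_1,\dots,X_R$ are independent copies of a $G$-valued random variable $X$, then there is an admissible $V$ with $\|V\|\le C(R)H(X)$ and
\[
H(X/V)\le\frac{H(X_1+\dots+X_R)+H(X)}{R}.
\]
\end{proposition}

As in \cite{GGMT1,CZ}, the proof passes to sums and to fibres; these are also the two operations of Ar\i kan's polarization \cite{Ar}. The passage from many subgroups to one in Step 4 is in the spirit of \cite{CZ}. Step 3 replaces the characteristic two endgame of \cite{GGMT1,CZ} by a binary expansion, a device familiar from sums of dilates \cite{Bu}.

\begin{proof}
\emph{Step 1: a quotient in which nothing is captured.} Suppose that for every $n$ there is a counterexample $X=X^{(n)}$ with $C(R)=n$. Its entropy $H_n$ is positive. Let $\omega=\lfloor n^{1/3}\rfloor$ and $\Omega=\sum_{i,j\le\omega}iX_{ij}$, where the $X_{ij}$ are independent copies of $X$. Choose an admissible $V_n$ that minimises $H(\Omega/V)+\|V\|/\omega$. Comparison with the trivial subgroup gives $\|V_n\|\le\omega^3H_n\le nH_n$.

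Replace $G$ and $X$ by $G/V_n$ and $X/V_n$. By minimality, $c_V(\Omega)\le\|V\|/\omega$ for every admissible $V$. Call $Z$ a \emph{combination} if it is a linear combination of independent copies of $X$ whose coefficients are non-negative integers independent of $n$. For large $n$ such a $Z$ has the law of a subsum of $\Omega$. So \eqref{capture} gives
\begin{equation}\label{stable}
c_V(Z\mid w)\le\|V\|/\omega\qquad\text{for all $w$ and all admissible $V$.}
\end{equation}

For the rest of the proof we divide all entropies, distances and sizes by $H_n$, and take limits along a fixed non-principal ultrafilter. We show that in the limit
\begin{equation}\label{goal}
H(X_1+\dots+X_{2^a})=2^aH(X)\qquad\text{for every }a.
\end{equation}
By subadditivity this gives $H(X_1+\dots+X_R)=RH(X)$ in the limit. Then $V_n$ has the required property for some $n$, which is a contradiction.

\emph{Step 2: sums and fibres.} Let $\bF=(F\mid w)$ denote a $G$-valued variable $F$ together with a variable $w$ on which we condition. With $(F',w')$ an independent copy of $(F,w)$, put
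\[
\Sigma\bF=(F+F'\mid w,w'),\qquad\Phi\bF=(F\mid F+F',w,w').
\]
Call $\bF$ \emph{derived} if it is obtained from the unconditioned variable $X$ by a finite word in $\Sigma$ and $\Phi$. Write $\varphi(\bF)$ for the limiting value of $H(F\mid w)$. Then
\begin{equation}\label{rules}
\varphi(\Sigma\bF)+\varphi(\Phi\bF)=2\varphi(\bF),\qquad
\varphi(\Sigma\bF)\ge\varphi(\bF),\qquad
\varphi(\Sigma^b\Phi\bF)\le\varphi(\Phi\Sigma^b\bF).
\end{equation}
The first relation is the chain rule, and the second holds by independence. In the third, both sides are conditional entropies of $F_1+\dots+F_{2^b}$. On the left we condition on every $F_i+F_i'$, and on the right only on their total.

The first relation shows that $2^{-b}\varphi(\Sigma^b\bF)$ is non-increasing in $b$, with successive differences $2^{-b-1}\varphi(\Phi\Sigma^b\bF)$. Therefore
\begin{equation}\label{sublinear}
2^{-b}\varphi(\Phi\Sigma^b\bF)\to0\qquad\text{as }b\to\infty.
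\end{equation}

Let $x$ be the infimum of $\varphi(\Sigma\bF)/\varphi(\bF)$ over derived $\bF$ with $\varphi(\bF)>0$. Suppose that \eqref{goal} fails, so that $1\le x<2$. Put $\delta=1/(50C_0)$, choose $\ell$ with $(1+\delta)^\ell>3(\ell+1)/(2-x)$, and let $k=2^\ell$. Let $\eta>0$ be small in terms of $x$, $k$ and $\delta$. Choose a derived $\bF$ whose ratio is at most $x+\eta$. All estimates below are homogeneous, so we rescale to have $\varphi(\bF)=1$.

By \eqref{rules} and the definition of $x$,
\[
x^b(2-x-\eta)\le\varphi(\Sigma^b\Phi\bF)\le\varphi(\Phi\Sigma^b\bF)\le(2-x)\varphi(\Sigma^b\bF).
\]
Since $\varphi(\Sigma^{b+1}\bF)=2\varphi(\Sigma^b\bF)-\varphi(\Phi\Sigma^b\bF)$, induction gives $\varphi(\Sigma^b\bF)\le x^b+O_b(\eta)$. Put $\Delta=\varphi(\Sigma^{k-1}\Phi\bF)$. For small enough $\eta$ we conclude that
\begin{equation}\label{window}
\Delta>0,\qquad
\varphi(\Phi\Sigma^{k-1}\bF)\le\Bigl(1+\frac{\delta}{k}\Bigr)\Delta,\qquad
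\varphi(\Sigma^k\bF)\le\frac{3\Delta}{2-x}.
\end{equation}

\emph{Step 3: a combination with small conditional doubling.} Take independent copies $(F_v,w_v)$ of $(F,w)$ indexed by $v\in\{0,1\}^k$. Let $s$ consist of $\sum_vF_v$ and all the $w_v$, and put $U_i=\sum_{v:\,v_i=1}F_v$. Then $H(U_i\mid s)=\varphi(\Phi\Sigma^{k-1}\bF)$.

The sums of $F_v$ along the edges of the cube in direction $i$ determine $\sum_vF_v$ and every $U_{i'}$ with $i'\ne i$. Given these edge sums and the $w_v$, the entropy of $U_i$ is $\Delta$. Hence
\begin{equation}\label{nearind}
\Delta\le H\bigl(U_i\mid s,(U_{i'})_{i'\ne i}\bigr)\le H(U_i\mid s)\le(1+\delta/k)\Delta .
\end{equation}
In particular $\TC(U_1,\dots,U_k\mid s)\le\delta\Delta$.

Let $Z_j=U_1+\dots+U_j=\sum_v(v_1+\dots+v_j)F_v$. Expanding the coefficients in binary, we write $Z_j=\sum_{b=0}^\ell2^bT_b$, where each $T_b$ is a subsum of $\sum_vF_v$. Each $T_b$ has entropy at most $\varphi(\Sigma^k\bF)$ given $s$. By \eqref{window} and \eqref{nearind},
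\[
\Delta\le H(Z_j\mid s)\le\frac{3(\ell+1)}{2-x}\,\Delta\qquad(1\le j\le k).
\]
By the choice of $\ell$, some power of two $j<k$ has $H(Z_{2j}\mid s)\le(1+\delta)H(Z_j\mid s)$.

Put $Z=Z_j$, $Z'=Z_{2j}-Z_j$ and $\Theta=H(Z\mid s)\ge\Delta$. By symmetry $H(Z'\mid s)=\Theta$, and we have $I(Z;Z'\mid s)\le\delta\Theta$. Let $t=(s,Z+Z')$. The chain rule gives
\[
H(Z\mid t)=H(Z,Z'\mid s)-H(Z+Z'\mid s)\ge(1-2\delta)\Theta\ge0.9\,\Theta .
\]
By \eqref{bsg}, applied for each value of $s$, the average of $d((Z\mid t);(Z'\mid t))$ is at most $5\delta\Theta$. Theorem~\ref{pfr}(ii) now provides admissible subgroups $V_t$ with
\[
H(Z/V_t\mid t)\le0.1\,\Theta,\qquad\E\|V_t\|\le2\Theta .
\]

\emph{Step 4: the contradiction.} Fix $N=2^b$ and take independent copies $(Z^{(a)},t_a)$ of $(Z,t)$ for $1\le a\le N$. Let $S=\sum_aZ^{(a)}$, $\mathbf t=(t_1,\dots,t_N)$ and $W_a=V_{t_1}+\dots+V_{t_a}$, with $W_0=\{0\}$.

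The variable $Z$ is a combination. The subgroup $W_{a-1}$ is independent of $(Z^{(a)},t_a)$ and has bounded expected size. So \eqref{stable} gives $H(Z^{(a)}/W_{a-1}\mid\mathbf t)=H(Z\mid t)$ in the limit. The $Z^{(a)}$ are independent given $\mathbf t$. Applying \eqref{capture} in $G/W_{a-1}$, we get
\begin{align*}
H(S\mid\mathbf t)&\ge\sum_{a=1}^N\bigl(H(S/W_{a-1}\mid\mathbf t)-H(S/W_a\mid\mathbf t)\bigr)\\
&\ge\sum_{a=1}^N\bigl(H(Z^{(a)}/W_{a-1}\mid\mathbf t)-H(Z^{(a)}/W_a\mid\mathbf t)\bigr)\ge0.8\,N\Theta .
\end{align*}
On the other hand, $S$ is a sum of $j$ variables, each of which is a sum of $N$ independent copies of one $U_i$. Since $t$ determines $s$, \eqref{rules} gives
\[
H(S\mid\mathbf t)\le j\,\varphi(\Sigma^b\Phi\Sigma^{k-1}\bF)\le k\,\varphi(\Phi\Sigma^{b+k-1}\bF).
\]
By \eqref{sublinear} the right-hand side is $o(N)$ as $b\to\infty$. This contradiction proves \eqref{goal}.
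\end{proof}

We will apply the proposition to variables that are only nearly independent. The next lemma makes this possible. Its proof uses a dependent form of the inequality of Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{absorb}
Let $R=2^\ell$. Let $X$ and $Z$ be $G$-valued, and let $P$ be a random variable that determines $Z$. There are admissible subgroups $V_P$ with $\E\|V_P\|\le C(R)H(X)$ and
\[
H(X/V_P\mid P)\le H(X+Z)-H(Z)+\ell\,I(X;P)+\frac{H(X)+H(Z)}{R}.
\]
\end{lemma}

\begin{proof}
Take copies of $X$ that are conditionally independent given $P$. Let $S_u$ be the sum of $u$ of them, and let $S_u'$ be the sum of $u$ others. Conditional independence gives $I(S_u;P)\le uI(X;P)$.

Each of the pairs $(Z+S_u,S_u')$ and $(Z+S_u',S_u)$ determines $Z+S_u+S_u'$, and together they determine $(Z,S_u,S_u')$. By submodularity,
\[
H(Z+S_{2u})+H(Z,S_u,S_u')\le2H(Z+S_u)+2H(S_u).
\]
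Also $H(Z,S_u,S_u')\ge H(Z)+2H(S_u\mid P)$. Hence $e_u=(H(Z+S_u)-H(Z))/u$ satisfies $e_{2u}\le e_u+I(X;P)$. It follows that
\[
H(S_R\mid P)\le H(Z+S_R)\le H(Z)+R\bigl(e_1+\ell\,I(X;P)\bigr).
\]
Now apply Proposition~\ref{indep} to $X$ conditioned on each value of $P$, and take the average.
\end{proof}

\section{Families with Constant Sum}\label{s:tied}

We now carry out the halving step. Revealing variables in order to decorrelate the others is the pinning method of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}.

\begin{proposition}\label{halve}
There are a positive integer $m$ and a constant $C_1$ with the following property. Let $T=mj$, and let $(Y_1,\dots,Y_T)$ be an exchangeable $G$-valued family with constant sum and total correlation $\tau$. Then there are a subfamily $Y$ of $j$ variables, a random variable $w$ and admissible subgroups $V_w$ such that:
\begin{enumerate}
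\item[(i)] given $w$, the family $Y$ is exchangeable and its sum is constant modulo $V_w$;
\item[(ii)] $\TC(Y/V_w\mid w)\le\tau/2m$;
\item[(iii)] $\E\|V_w\|+T\,I(Y_i;w)\le C_1\tau$ for every $Y_i$ in $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be a large power of two, and let $R=2^\ell=m^2$. Cut the family into $m$ consecutive blocks of length $j$. Let $X_q$ be the sum of block $q$, and let $\cP_q$ be the tuple of all variables in the first $q$ blocks.

Any subsum of the family determines the complementary subsum and is determined by it. Its entropy is therefore the mutual information of the two. So
\begin{equation}\label{subsum}
\text{every subsum has entropy at most }\tau .
\end{equation}

Let $a_i=I(Y_{i+1};Y_1,\dots,Y_i)$ for $0\le i<T$. These numbers have sum $\tau$, and by exchangeability they are non-decreasing. Hence $a_i\le2\tau/T$ for $i\le T/2$. Let $\iota_q$ be the total correlation, given $\cP_q$, of the $2j$ variables in blocks $q+1$ and $q+2$. For $q\le m/2-2$,
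\[
\iota_q=\sum_{u=0}^{2j-1}(a_{qj+u}-a_{qj})\le2j\,(a_{(q+2)j}-a_{qj}).
\]
The right-hand side telescopes, so
\begin{equation}\label{iota}
\sum_{q\le m/2-2}\iota_q\le8\tau/m .
\end{equation}

We construct an increasing sequence of admissible subgroups $V_q$, where $V_q$ depends on $\cP_q$. Write $u_q=H(X_{q+1}/V_q\mid\cP_q)$. Any later block sum gives the same value.

By \eqref{subsum} there is $q_0\in\{1,\dots,10\}$ with
\[
H(X_1+\dots+X_{q_0+1})-H(X_1+\dots+X_{q_0})\le\tau/10 .
\]
We have $I(X_{q_0+1};\cP_{q_0})\le ja_{T/2}\le2\tau/m$. Apply Lemma~\ref{absorb} with $X=X_{q_0+1}$, $Z=X_1+\dots+X_{q_0}$ and $P=\cP_{q_0}$. This gives $V_{q_0}$ with $\E\|V_{q_0}\|\le C(R)\tau$ and
\begin{equation}\label{start}
u_{q_0}\le\frac{\tau}{10}+\frac{2\ell\tau}{m}+\frac{2\tau}{m^2}.
\end{equation}

Suppose that $V_q$ has been defined, where $q_0\le q\le m/2-2$. In this paragraph and the next, all entropies are conditional on $\cP_q$, and a bar denotes reduction modulo $V_q$. Let $P$ be block $q+1$, let $Y$ be block $q+2$ and let $X=X_{q+2}$. Let $\psi(i)$ be the entropy of the sum of $i$ of the reduced variables in these two blocks. For each value of $\cP_q$, apply Lemma~\ref{absorb} in $G/V_q$ to $\bar X$, $\bar X_{q+1}$ and $P$. Since $I(\bar X;P)\le\iota_q$, we obtain $V_{q+1}\supseteq V_q$ with $\E\|V_{q+1}/V_q\|\le C(R)\tau$ and
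\begin{equation}\label{next}
u_{q+1}\le\psi(2j)-\psi(j)+\ell\iota_q+2\tau/m^2 .
\end{equation}

Next we bound $\tau_q=\TC(\bar Y\mid P,\bar X)$. Let $y$ be one of the variables in $\bar Y$. For $j<i\le2j$, let $S_i$ be the sum of $\bar X$ and of $i-j$ variables from $\bar P$. Then $S_i$ is a function of $(P,\bar X)$, so
\[
I(y;P,\bar X)\ge I(y;S_i)=\psi(i)-H(S_i-y\mid y)\ge\psi(i)-\psi(i-1).
\]
Summing over $i$ gives $jI(y;P,\bar X)\ge\psi(2j)-\psi(j)$. Moreover
\[
\TC(\bar Y)+I(\bar Y;P,\bar X)\le\TC(Y)+I(Y;P)+H(\bar X)\le\iota_q+u_q .
\]
By \eqref{tc} and \eqref{next},
\[
\tau_q\le\iota_q+u_q-\bigl(\psi(2j)-\psi(j)\bigr)\le u_q-u_{q+1}+(\ell+1)\iota_q+2\tau/m^2 .
\]

Sum this over $q_0\le q\le m/2-2$ and use \eqref{iota} and \eqref{start}. For large $m$ we get
\[
\sum_q\tau_q\le\frac{\tau}{10}+O\Bigl(\frac{\tau\log m}{m}\Bigr)\le\frac{\tau}{8}.
\]
There are at least $m/4$ terms, so some $q$ has $\tau_q\le\tau/2m$. For this $q$ let $Y$ be block $q+2$, let $w=(\cP_{q+1},X_{q+2}/V_q)$ and let $V_w=V_q$. Then (i) and (ii) hold, and $\E\|V_w\|\le mC(R)\tau$. Finally, \eqref{tc} and \eqref{subsum} give
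\[
jI(Y_i;w)\le\TC(Y)+I(Y;\cP_{q+1})+H(X_{q+2})\le2\tau .
\]
So (iii) holds with $C_1=mC(R)+2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(i)]
Let $T=mh$. A \emph{state} consists of an admissible $V$ and an exchangeable family of $T$ variables in $G/V$ with constant sum. If the family has marginal $\nu$ and total correlation $\tau$, we give the state the potential
\[
\Psi=\|V\|+(2C_1+2)\,\tau+T\,D(\nu\,\|\,\mu/V).
\]

Some point has $\mu^{*T}$-measure at least $\rho^m$. Condition $T$ independent samples from $\mu$ to have that sum, and take $V=\{0\}$. The divergence of this family from the product measure equals $\tau+TD(\nu\|\mu)$ and is at most $m\log(1/\rho)$. So the initial potential satisfies $\Psi_0=O(\log(1/\rho))$.

Given a state, apply Proposition~\ref{halve} in $G/V$. For each value of $w$, concatenate $m$ independent copies of $Y/V_w$ conditioned on that value, and permute the $T$ variables at random. Together with the preimage of $V_w$ in $G$, this is a new state.

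The random permutation preserves the marginals and does not decrease the joint entropy. So the new total correlation is at most $\tau/2$ on average. If $\nu_w$ is the law of $Y_i$ given $w$, then
\[
\E\,D(\nu_w\,\|\,\mu/V)=D(\nu\,\|\,\mu/V)+I(Y_i;w),
\]
and reduction modulo $V_w$ does not increase the divergence. By (iii), the average of the new potential is at most $\Psi+C_1\tau-(C_1+1)\tau=\Psi-\tau$. Choose a value of $w$ for which the new potential is at most this.

We repeat the step indefinitely. Potentials are non-negative, so the successive total correlations have sum at most $\Psi_0$. We therefore reach a state with $\Psi\le\Psi_0$ and $T\tau\le\Psi_0$. In this state $H(\nu)\le\tau$ by \eqref{subsum}. By \eqref{atom} there is a coset $V+x$ with
\[
\|V\|+T\log\frac1{\mu(V+x)}\le\|V\|+T\tau+TD(\nu\,\|\,\mu/V)\le2\Psi_0 .
\]
Since $T\ge h$, the theorem follows.
\end{proof}

\section{Inverse Theorems}\label{s:inverse}

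Apply Theorem~\ref{higher}(i) to the uniform measure on a finite set $S$, for which $\rho\ge1/|uS|$ when there are $u$ summands. We find a constant $C_2$ such that for every $S$ and every $u\ge1$ some coset of an admissible subgroup satisfies
\begin{equation}\label{setform}
\|V\|+u\log\frac{|S|}{|S\cap(V+x)|}\le C_2\log|uS| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{higher}(ii)]
Put $\lambda=h^{-1}\log|hB|$. We may assume that $|B|>1$, so that $\lambda>0$. Consider triples $(V,s,Q)$ in which $V$ is admissible, $0\le s\le h$, the non-empty set $Q\subseteq sB$ lies in one coset of $V$, and
\[
\|V\|\le C_2\log|Q|,\qquad\log|Q|\ge2s\lambda .
\]
Here $0B=\{0\}$, so $(\{0\},0,\{0\})$ is such a triple. Choose one with $s$ maximal. Since $|Q|\le|hB|$, we have $s\le h/2$ and $\|V\|\le C_2\log|hB|$. It remains to show that $\bar B=B/V$ satisfies $\log|\bar B|=O(\lambda\log h)$.

For each integer $1\le u\le h/2$ let
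\[
f(u)=\max\Bigl(\log|\bar B\cap(W+x)|-\frac{\|W\|}{u}\Bigr),
\]
where the maximum is over cosets of admissible subgroups $W$ of $G/V$. Let $W_u$ and the subset $B_u$ of $\bar B$ attain it.

Apply \eqref{setform} to $S=B_u$. By the maximality of $f(u)$, the left-hand side is at least $\|W_u\|$. Hence $\|W_u\|\le C_2\log|uB_u|$.

We claim that $\log|uB_u|<2u\lambda$. Otherwise, lift $uB_u$ bijectively to a set $Q'\subseteq uB$. The elements of $Q'$ are distinct modulo $V$, so $|Q+Q'|=|Q||Q'|$. The set $Q+Q'$ lies in $(s+u)B$ and in one coset of the preimage of $W_u$. This gives a triple with $s+u$ in place of $s$, contrary to maximality.

It follows that $f(1)<2\lambda$ and that $\|W_u\|\le2C_2u\lambda$. Using $W_u$ as a competitor for $f(\lceil u/2\rceil)$,\[
f(u)\le f(\lceil u/2\rceil)+\|W_u\|/u\le f(\lceil u/2\rceil)+2C_2\lambda .
\]
Thus $f(u)=O(\lambda\log h)$ for $u=\lfloor h/2\rfloor$. For this $u$, \eqref{setform} with $S=\bar B$ gives $f(u)\ge\log|\bar B|-3C_2\lambda$. This completes the proof.
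\end{proof}

To deduce the remaining theorems we use the dyadic argument at a large scale. Put $L=\log\alpha$ and $M=\log(|A|/|B|)$, fix an integer $k\ge2$, and let
\[
\Lambda=2M/k+2^{k+1}L .
\]

\begin{lemma}\label{scale}
Let $\gamma$ be a non-decreasing function on the positive integers with $\gamma(1)=\log|B|$ and $\gamma(h)\le\log|A|+hL$ for all $h$. There is an integer $s$ with $2\le s\le2^k+M/L$ such that
\[
\gamma(2s)-\gamma(s)\le\Lambda,\qquad\gamma(s)\le\log|A|+\Lambda,\qquad\Lambda/s\le2^{k+2}L .
\]
\end{lemma}

\begin{proof}
Let $s_0=2+\lfloor M/(k2^kL)\rfloor$. Then $2^ks_0L\le\Lambda$ and $\Lambda/s_0\le2^{k+2}L$. So $\gamma(2^ks_0)\le\log|A|+\Lambda$, and $\gamma(2^ks_0)-\gamma(s_0)\le M+\Lambda\le k\Lambda$. One of $s_0,2s_0,\dots,2^{k-1}s_0$ therefore has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{lattice}]
By \eqref{plun} the lemma applies to $\gamma(h)=\log|hB|$. Theorem~\ref{pfr}(i), applied to $sB$, gives an admissible $V_0$ with
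\[
\|V_0\|\le\theta\log|A|+O(\Lambda),\qquad\log|(sB)/V_0|=O(\Lambda).
\]
Apply Theorem~\ref{higher} in $G/V_0$ with $h=s$. In part (i) take the image of the uniform measure on $B$, and in part (ii) take $B/V_0$. Let $V$ be the preimage in $G$ of the sum of the two resulting subgroups. Then
\[
\|V\|\le\theta\log|A|+O(\Lambda).
\]
Some coset of $V$ contains a proportion $e^{-O(\Lambda/s)}=\alpha^{-O_k(1)}$ of $B$. Moreover
\[
\log|B/V|=O\Bigl(\frac{\Lambda\log s}{s}\Bigr)=O_k\bigl(L\log(2+M/L)\bigr).
\]
Choosing $k$ large in terms of $\varepsilon$ gives $\|V\|\le\theta\log|A|+\varepsilon M+O_k(L)$. This proves Theorem~\ref{lattice}.

In case (a), $V$ has a chain of subgroups ending in $\{0\}$ in which each index is at most $r$. So it has a subgroup of cardinality at most $|A|e^{\varepsilon M}$ and index at most $r\alpha^{O_k(1)}$. Passing to this subgroup changes only the constant in (i) and (ii).
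\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
Let $\mu$ be uniform on $B$ and let $\gamma(h)=-\log\|\mu^{*h}\|_2^2$. This function is non-decreasing, and $\gamma(1)=\log|B|$. Let $K$ be convolution with $\mu$ on $\ell^2(G)$, which is a normal operator. The hypothesis says that $\langle K^*K1_A,1_A\rangle\ge|A|/\alpha$. By the spectral theorem and Jensen's inequality,
\[
\alpha^{-h}|A|\le\langle(K^*K)^h1_A,1_A\rangle=\|\mu^{*h}*1_A\|_2^2\le|A|^2e^{-\gamma(h)} .
\]
So Lemma~\ref{scale} applies. Let $p=\mu^{*s}$. It suffices to find a coset of an admissible subgroup with
\begin{equation}\label{base}
\|V_0\|\le\theta\gamma(s)+O(\Lambda),\qquad p(V_0+x)\ge e^{-O(\Lambda)} .
\end{equation}
Indeed, we can then apply Theorem~\ref{higher}(i) to $\mu/V_0$ and finish as in the previous proof.

Let $(X,X')$ have law proportional to $p(x)p(x')\,(p*p)(x+x')$. Put $S=X+X'$, $\iota=I(X;X')$ and $\beta=D(X\|p)$. A direct calculation gives $\gamma(2s)=H(S)+2\iota+4\beta$. Jensen's inequality gives
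\begin{equation}\label{gibbs}
\gamma(s)\le H(\nu)+2D(\nu\|p)\qquad\text{for every probability measure }\nu.
\end{equation}
Taking $\nu$ to be the law of $X$ and subtracting, we get
\[
H(S)-H(X)+2\iota+2\beta\le\Lambda .
\]

Let $\nu_z$ be the law of $X$ given $S=z$. Consider the three functions of $z$
\[
d\bigl((X\mid S=z);(X'\mid S=z)\bigr),\qquad D(\nu_z\|p),\qquad H(\nu_z)+2D(\nu_z\|p)-\gamma(s).
\]
All are non-negative, the last by \eqref{gibbs}. The first has mean at most $2\Lambda$ by \eqref{bsg}. The second has mean $\beta+I(X;S)=\beta+H(S)-H(X)+\iota\le\Lambda$. The third has mean at most $3\Lambda$, because $H(X\mid S)\le H(X)\le H(S)+\iota\le\gamma(2s)$.

So for some $z$ all three are at most $6\Lambda$. Theorem~\ref{pfr}(ii) gives $V_0$ with $\|V_0\|\le\theta\gamma(s)+O(\Lambda)$ and $H(\nu_z/V_0)=O(\Lambda)$. Applying \eqref{atom} to $\nu_z/V_0$ and $p/V_0$ gives \eqref{base}.
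\end{proof}

\section{Examples}\label{s:examples}

For Example~\ref{ex1}, let $A$ be the Hamming ball of radius $n/4$ in $\mathbb F_2^n$ and let $B$ be the set of vectors of weight $s$. Increasing a radius $u\ge n/4$ by one multiplies the cardinality of the ball by at most $1+(n-u)/(u+1)\le4$. Hence $|A+B|\le4^s|A|$.

The entropy bound gives $|A|\le2^{0.812n}$. A subspace $V$ with $|V|\le|A|^{1.1}$ therefore has codimension at least $n/10$. So there is a set $J$ of $\lceil n/10\rceil$ coordinates whose basis vectors are linearly independent modulo $V$.

The elements of $B$ that are supported in $J$ lie in distinct cosets, and there are at least $(n/10s)^s$ of them. An element of a given coset is determined by its coordinates outside $J$. A coset therefore contains at most
\[
\sum_{i\le s}\binom{n-|J|}{i}\le2\binom{n-|J|}{s}\le2(0.9)^s|B|
\]
elements of $B$.

To compare this with Theorem~\ref{main}, take $\alpha=4^s$. Then $2+M/L$ is comparable to $n/s$ and is at most $n/s$. So the number of cosets is at least $(n/s)^{s/2}\ge(2+M/L)^{(\log\alpha)/3}$.

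For Example~\ref{ex2}, let $B$ be the standard basis of $\mathbb Z^n$ and let $A=nB$. Then $|A|=\binom{2n-1}{n}$ and $|A+B|=\binom{2n}{n+1}\le2|A|$. A subset of $B$ of proportion $c$ has affine dimension $cn-1$. So for each $\varepsilon$ the dimension in Theorem~\ref{lattice} must be allowed to grow linearly with $\log(|A|/|B|)$.

\section{Further Remarks About Sumsets}\label{s:further}

Theorem~\ref{main} has a consequence for the growth of higher sumsets. In a group of bounded exponent, $|A+B|\le\alpha|A|$ implies that some $B'\subseteq B$ with $|B'|\ge\alpha^{-C}|B|$ satisfies
\[
|hB'|\le|A|\,(|A|/|B|)^{\varepsilon}\qquad\text{for every }h .
\]
The factor $\alpha^h$ in \eqref{plun} is thus replaced by one that does not grow with $h$.

We have not been able to take $\varepsilon=0$ in Theorem~\ref{main}, and we know of no example that rules it out. The constants are not explicit either, because Proposition~\ref{indep} is proved by compactness.

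The kind of group enters the argument through Theorem~\ref{pfr} and the formal properties of $\|V\|$. The proofs of Theorem~\ref{higher} and of the size bound $\|V\|\le\theta\log|A|+\varepsilon M+O_\varepsilon(L)$ use nothing else about $G$.

\end{document}
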